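\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\BB}{\mathbb{B}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Xb}{\overline{X}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title{Bounds on the cusps of ball quotients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every smooth toroidal compactification of a ball quotient of
dimension at least 31 has big cotangent bundle. The canonical bundle is always
ample in dimension at least 4, and need not be ample in dimension 3.
\end{abstract}

\subjclass[2020]{Primary 32Q45, 14M27; Secondary 14E30, 52C17}
\keywords{Ball quotient, toroidal compactification, horoball packing, symmetric differential}

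\maketitle

\section{Introduction}

A finite volume quotient $X$ of the complex $n$--ball with unipotent cusps has a
smooth compactification $\Xb$, in which each cusp is closed off by an abelian
variety. Negative curvature makes the cotangent bundle of $X$ positive, but some
of this positivity is lost when the cusps are filled. Hirzebruch \cite{Hi} found
an example with $n=2$ where $\Xb$ is birational to an abelian surface. The loss
can be made small by passing to a finite cover. We will consider the problem of
how much positivity survives for \emph{every} $\Xb$ of a given dimension.

Di Cerbo and Di Cerbo \cite{DD2} proved that the canonical bundle of $\Xb$ is
nef for $n\geq 3$. Bakker and Tsimerman \cite{BT} proved that it is big for
$n\geq 4$ and ample for $n\geq 6$, which left ampleness undecided in dimensions
3, 4 and 5. Bigness of the cotangent bundle is a stronger property than bigness
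of the canonical bundle. Cadorel \cite{Ca} established it for covers which
ramify sufficiently along the boundary, and Memariansorkhabi \cite{Me} obtained
further positivity when all of the cusps are deep. As far as I know, there was
no dimension $n\geq 3$ in which it was known to hold without such a hypothesis.

We will show that the cotangent bundle of $\Xb$ is big whenever $n\geq 31$
(Theorem \ref{big}). Nothing is assumed about the depth of the cusps, and the
lattice need not be arithmetic. We also complete the picture for the canonical
bundle: it is always ample for $n\geq 4$ (Theorem \ref{ample}), and we give an
example with $n=3$ where it is not. The number 31 is probably far from optimal,
and we do not decide what happens to the cotangent bundle for $3\leq n\leq 30$.

The idea for Theorem \ref{big} comes from the 6--theorem of Agol \cite{Ag} and
Lackenby \cite{La}. They improved the $2\pi$--theorem for Dehn filling by
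observing that disjoint horoballs cannot fill a hyperbolic surface, so that the
area between the horoballs may be counted as well. The estimates of Parker
\cite{Pa} and of Bakker and Tsimerman use only the volume inside of disjoint
horoballs, and they bound the degree of the boundary by $(2\pi)^n$ times the
volume. To produce symmetric differentials one needs a factor smaller than
$\binom{2n}{n}<4^n$. We count the volume between the horoballs, and find that
$2\pi$ may be replaced by $\pi$ at the cost of a factor linear in $n$ (Theorem
\ref{volume}). The packing theorem of B\"or\"oczky \cite{Bo} used by Agol does
not apply to complex hyperbolic space, so we substitute a method going back to
Blichfeldt \cite{Bl} and Rankin \cite{Ra}. The results on the canonical bundle
are proved separately, by deforming rational curves, and do not depend on the
packing estimate.

\section{Definitions}

We fix the following notation for the whole paper. Let $n\geq 3$. Write vectors
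in $\CC^{n+1}$ as $p=(z,\zeta,b)$ with $\zeta\in\CC^{n-1}$, and take the
Hermitian form of signature $(n,1)$
$$\langle p,p'\rangle=i(z\bar b'-b\bar z')+2\,\zeta\cdot\bar\zeta'.$$
The ball $\BB$ is the space of negative lines. $\Gamma\subset PU(n,1)$ is a
torsion-free lattice which is not cocompact, and all of whose parabolic elements
are unipotent. $X=\BB/\Gamma$, and $\Xb=X\cup D$ is its toroidal
compactification. We write $K$ for the canonical divisor of $\Xb$, $\Omega$ for
its cotangent bundle, and $L$ for the $\mathbb{Q}$--divisor $(K+D)/(n+1)$. The
bundle $\Omega$ is \emph{big} if $h^0(\Xb,\Sym^m\Omega)\geq cm^{2n-1}$ for some
$c>0$ and all large $m$.

A null vector $v$ determines a unipotent element
$$u_v(x)=x+i\langle x,v\rangle v$$
of $U(n,1)$. Call $v$ a \emph{cusp vector} if it spans a parabolic fixed point
of $\Gamma$, and $u_v$ generates the center of the stabilizer $\Gamma_v$. Each
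parabolic fixed point has a cusp vector, which is unique up to a scalar of
modulus one, and we choose one for each. The \emph{height} of a point $p\in\BB$
with respect to $v$ is
$$y_v(p)=\frac{-\langle p,p\rangle}{2|\langle p,v\rangle|^2}.$$
The sets $\{y_v\geq y_0\}$ are the horoballs at $v$, and for fixed $y_0$ they
are permuted by $\Gamma$. With $dd^c=\frac{i}{2\pi}\partial\bar\partial$, the
form $\omega=-dd^c\log y_v$ is an invariant K\"ahler form on $\BB$ which does not
depend on $v$.

After a change of coordinates in $U(n,1)$ we may take $v=(1,0,0)$. In the chart
$b=1$ we then have $y_v=\im z-|\zeta|^2$, and $u_v$ is the translation
$z\mapsto z+1$. The group $\Gamma_v$ acts on $\zeta$ by a lattice of
translations, with quotient an abelian variety $D_v$. The coordinate
$q=e^{2\pi iz}$ identifies $\BB/\Gamma_v$ with the punctured unit disk bundle of
a line bundle over $D_v$, whose Hermitian norm is $\|q\|^2=e^{-4\pi y_v}$. One
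obtains $\Xb$ by putting back the zero sections. Thus $D$ is the disjoint union
of the $D_v$, one for each cusp, and the line bundle is the normal bundle
$\OO_{D_v}(D)$. Its dual is ample. Let $\delta_v$ be the top self-intersection
number of $\OO_{D_v}(-D)$, and let the \emph{degree of the boundary} $\delta$ be
the sum of the $\delta_v$ over the cusps of $X$. By the Riemann--Roch theorem for
abelian varieties,
\begin{equation}\label{rr}
h^0(D_v,\OO_{D_v}(-kD))=\frac{k^{n-1}\delta_v}{(n-1)!}\qquad (k\geq 1).
\end{equation}

We will quote four facts.
\begin{enumerate}
\item[(a)] $\Xb$ is smooth and projective. A multiple of $K+D$ defines a
morphism which contracts each $D_v$ to a point and is an embedding on $X$
\cite{AMRT,Mo,DD1}.
\item[(b)] $L^n=\int_X\omega^n$, and the Chern numbers of $\Omega(\log D)$ are
those given by the total Chern class $(1+L)^{n+1}$. In particular
$|\chi(X)|=(n+1)L^n$. This is Mumford's proportionality theorem \cite{Mu}. Its
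proof uses only the local description of the cusps, and it is applied to
arbitrary lattices in \cite{BT,Ca}.
\item[(c)] $\Omega(\log D)$ is nef \cite{Ca}.
\item[(d)] If $n\geq 4$, then $K$ is big \cite{BT}.
\end{enumerate}

\section{Overlapping horoballs}

In this section we enlarge the horoballs well past the point at which they
touch, and show that they still cannot pile up anywhere. The first lemma is the
form of Shimizu's lemma which is used in \cite{Pa,BT}. It implies that the open
horoballs $\{y_v>\frac12\}$ are disjoint.

\begin{lemma}[Separation of cusps]\label{shimizu}
If $v$ and $w$ are cusp vectors of different parabolic fixed points, then
$|\langle v,w\rangle|\geq 2$.
\end{lemma}

\begin{proof}
Let $c=\langle v,w\rangle$. Independent null vectors are not orthogonal, so
$c\neq 0$, and $v,w$ span a plane of signature $(1,1)$. This plane is preserved
by $u_v$ and $u_w$, which act in the basis $v,w$ by
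$$\begin{pmatrix}1&i\bar c\\0&1\end{pmatrix}\qquad\text{and}\qquad
\begin{pmatrix}1&0\\ic&1\end{pmatrix}.$$
Their product has determinant 1 and trace $2-|c|^2$. If $|c|<2$, it has two
distinct eigenvalues of modulus one. The two eigenvectors are then orthogonal, so
one of them is negative. Therefore $u_vu_w$ is a nontrivial element of $\Gamma$
with a fixed point in $\BB$. This is impossible, since $\Gamma$ is discrete and
torsion-free.
\end{proof}

Seen from a point which lies in several horoballs, the directions of their
centers form a code on the unit sphere of $\CC^n$. We bound the size of this code
with a positive definite polynomial, as in the work of Delsarte, Goethals and
Seidel \cite{DGS}.

\begin{lemma}[Bounded overlap]\label{overlap}
Each point of $\BB$ lies in at most $2n+2$ of the horoballs
$\{y_v\geq\frac14(1+\frac1n)\}$.
\end{lemma}

\begin{proof}
Let $\epsilon=1/n\leq 1/3$. Suppose that $p$ lies in the horoballs at
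$v_1,\dots,v_N$, and normalize so that $\langle p,p\rangle=-1$. Since $v_j$ is
null, $v_j=a_j(p+\xi_j)$, where $a_j\in\CC$ and $\xi_j$ is a unit vector in the
positive definite space $p^\perp$. Then $y_{v_j}(p)=1/(2|a_j|^2)$ and
$\langle v_j,v_k\rangle=a_j\bar a_k(\langle\xi_j,\xi_k\rangle-1)$. By lemma
\ref{shimizu}, for $j\neq k$ we have
$$|1-\langle\xi_j,\xi_k\rangle|\geq\frac{2}{|a_j||a_k|}
=4\sqrt{y_{v_j}(p)\,y_{v_k}(p)}\geq 1+\epsilon.$$

Let $f(s)=s+(1-\epsilon)s^2$. We claim that
\begin{equation}\label{poly}
\re f(s)\leq-\epsilon(1-\epsilon)\qquad\text{if } |s|\leq 1\text{ and }
|1-s|\geq 1+\epsilon .
\end{equation}
Fix $r=|1-s|$ and put $x=\re s$. Then $|s|^2=r^2-1+2x$, so
$$\re f(s)=x+(1-\epsilon)(2x^2-2x+1-r^2),$$
which is convex in $x$. On the arc $\{|1-s|=r,\ |s|\leq 1\}$, the extreme values
of $x$ occur where $s$ is real and where $|s|=1$. So there are two cases to check.
\begin{enumerate}
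\item $s=-t$ with $\epsilon\leq t\leq 1$. Here $f(s)=-t+(1-\epsilon)t^2$ is
convex in $t$. It is at most $-\epsilon+\epsilon^2$ at $t=\epsilon$, and equals
$-\epsilon$ at $t=1$.
\item $|s|=1$. Here $x=1-r^2/2$ lies in $[-1,\frac12-\epsilon]$, and
$\re f(s)=x+(1-\epsilon)(2x^2-1)$ is convex in $x$. It equals $-\epsilon$ at
$x=-1$. At $x=\frac12-\epsilon$ it equals
$-\frac52\epsilon+4\epsilon^2-2\epsilon^3$, which is less than $-\epsilon$
because $\epsilon\leq\frac13$.
\end{enumerate}
This proves \eqref{poly}. On the other hand,
$$\sum_{j,k}f(\langle\xi_j,\xi_k\rangle)=\Big\|\sum_j\xi_j\Big\|^2
+(1-\epsilon)\Big\|\sum_j\xi_j\otimes\xi_j\Big\|^2\geq 0.$$
The $N$ diagonal terms are equal to $2-\epsilon$, and \eqref{poly} applies to all
of the others. So $N(2-\epsilon)\geq N(N-1)\epsilon(1-\epsilon)$, which gives
$$N-1\leq\frac{n(2n-1)}{n-1}=2n+1+\frac{1}{n-1}.$$
Since $N$ is an integer and $n\geq 3$, we get $N\leq 2n+2$.
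\end{proof}

\section{The cusps have small volume}

The volume of a horoball modulo its stabilizer is determined by the degree of the
boundary component. The computation is standard. We include it because the
constant matters, and because we need it for horoballs which do not embed in $X$.

\begin{lemma}[Volume of a horocusp]\label{horocusp}
For every $y_0>0$, the integral of $\omega^n$ over $\{y_v\geq y_0\}/\Gamma_v$ is
$\delta_v/(4\pi y_0)^n$.
\end{lemma}

\begin{proof}
Let $\tau=4\pi y_v=-\log\|q\|^2$. The form $\theta=-dd^c\tau=4\pi\,dd^c|\zeta|^2$
is pulled back from $D_v$, where it represents $c_1(\OO_{D_v}(-D))$. In
particular $\theta^n=0$ and $\int_{D_v}\theta^{n-1}=\delta_v$. We have
$$\omega=-dd^c\log\tau=\frac{\theta}{\tau}+\frac{d\tau\wedge d^c\tau}{\tau^2},
\qquad
\omega^n=\frac{n}{\tau^{n+1}}\,d\tau\wedge d^c\tau\wedge\theta^{n-1}.$$
On a fiber of the disk bundle, $d^c\tau=-d\arg q/2\pi$, whose integral around a
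circle has absolute value 1. Integrating first along the fibers gives
$\delta_v\int_{4\pi y_0}^\infty n\tau^{-n-1}d\tau=\delta_v/(4\pi y_0)^n$.
\end{proof}

Taking $y_0=\frac12$ and using only that the horoballs are disjoint, one recovers
the inequality $\delta\leq(2\pi)^nL^n$ of \cite{BT}. It may help to compare with
$n=1$. There $\delta$ is the number of cusps of a hyperbolic surface and $L$ is
its area divided by $4\pi$, and B\"or\"oczky's theorem improves
$\delta\leq2\pi L$ to $\delta\leq 6L$. This is the step taken in
\cite[Theorem 5.1]{Ag}. In high dimensions nearly all of the volume lies between
the horoballs, and the gain is exponential.

\begin{theorem}[Bounding the boundary by the volume]\label{volume}
For $n\geq 3$,
$$\delta<2e(n+1)\pi^nL^n=2e\,\pi^n|\chi(X)|.$$
\end{theorem}

\begin{proof}
Let $y_0=\frac14(1+\frac1n)$, and let $N(p)$ be the number of horoballs
$\{y_v\geq y_0\}$ which contain $p$. This is a $\Gamma$--invariant function.
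Collecting the horoballs into orbits and applying lemma \ref{horocusp},
$$\int_XN\omega^n=\sum_{\text{cusps}}\ \int_{\{y_v\geq y_0\}/\Gamma_v}\omega^n
=\frac{\delta}{\pi^n(1+\frac1n)^n}.$$
By lemma \ref{overlap} and fact (b), the left side is at most $(2n+2)L^n$. The
theorem follows, since $(1+\frac1n)^n<e$.
\end{proof}

\section{Symmetric differentials}

Symmetric differentials with logarithmic poles along $D$ are plentiful, and their
number is governed by the volume of $X$. The number of linear conditions needed
to remove the poles is governed by $\delta$. The comparison of the two in the next
lemma follows Cadorel \cite{Ca}.

\begin{lemma}[Removing the poles]\label{poles}
$$\liminf_{m\to\infty}\frac{h^0(\Xb,\Sym^m\Omega)}{m^{2n-1}/(2n-1)!}
\geq\binom{2n}{n}L^n-\delta.$$
\end{lemma}

\begin{proof}
Let $E=\Omega(\log D)$. By fact (c) the tautological line bundle on the
$(2n-1)$--fold $\PP(E)$ is nef. Its top self-intersection is the term of degree
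$n$ in $1/c(E^*)$. By fact (b), this is the term of degree $n$ in
$(1-L)^{-n-1}$, which is $\binom{2n}{n}L^n$. The asymptotic Riemann--Roch theorem
for nef line bundles \cite[Corollary 1.4.41]{Laz} gives
\begin{equation}\label{logcount}
h^0(\Xb,\Sym^mE)=\binom{2n}{n}L^n\,\frac{m^{2n-1}}{(2n-1)!}+O(m^{2n-2}).
\end{equation}

For $0\leq k\leq m$, consider the subsheaf
$$F_k=\Sym^m\Omega+(\Sym^mE)(-kD)$$
of $\Sym^mE$. In local coordinates $(q,x_1,\dots,x_{n-1})$ with $D=\{q=0\}$, it is
freely generated by the monomials
$$q^{\min(k,j)}(dq/q)^j\,dx^\alpha,\qquad j+|\alpha|=m.$$
So $F_0=\Sym^mE$ and $F_m=\Sym^m\Omega$. Moreover $F_k/F_{k+1}$ is the quotient
of $(\Sym^mE)(-kD)|_D$ by the subbundle spanned by the monomials with $j\leq k$.
In the residue sequence $0\to\Omega_D\to E|_D\to\OO_D\to0$ the bundle $\Omega_D$
is trivial. Therefore $F_k/F_{k+1}$ has a filtration whose successive quotients
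are copies of $\OO_D(-kD)$, one for each monomial with $j>k$. There are
$\binom{m-k+n-2}{n-1}$ such monomials. The term $k=0$ has $O(m^{n-1})$ sections,
and \eqref{rr} applies to the other terms. So we have
\begin{align*}
h^0(F_0)-h^0(F_m)&\leq\sum_{k=1}^{m-1}\binom{m-k+n-2}{n-1}
\frac{k^{n-1}\delta}{(n-1)!}+O(m^{n-1})\\
&=\frac{\delta\,m^{2n-1}}{((n-1)!)^2}\int_0^1(1-x)^{n-1}x^{n-1}dx+O(m^{2n-2})\\
&=\delta\,\frac{m^{2n-1}}{(2n-1)!}+O(m^{2n-2}).
\end{align*}
Subtracting this from \eqref{logcount} proves the lemma.
\end{proof}

\begin{theorem}[Big cotangent bundle]\label{big}
Let $\Gamma\subset PU(n,1)$ be a torsion-free non-cocompact lattice whose
parabolic elements are unipotent. If $n\geq 31$, then the toroidal
compactification of $\BB/\Gamma$ has big cotangent bundle.
\end{theorem}

\begin{proof}
By lemma \ref{poles} and theorem \ref{volume}, it is enough to show that
$$2e(n+1)\pi^n\leq\binom{2n}{n}.$$
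For $n=31$ the left side is less than $4.5\cdot10^{17}$, and the right side is
greater than $4.6\cdot 10^{17}$. When $n$ is increased by one, the left side is
multiplied by $\pi(n+2)/(n+1)$ and the right side by $(4n+2)/(n+1)$. The second
factor is the larger one for $n\geq 5$.
\end{proof}

The ratio of the two sides tends to 0 exponentially. So in high dimensions,
almost all of the logarithmic symmetric differentials of large degree have no
poles, uniformly in $\Gamma$.

\section{Rational curves and the canonical bundle}

Once $K$ is big, the only obstruction to its ampleness is a rational curve on
which it has degree at most 0. Mori theory was applied to $\Xb$ in
\cite{DD1,DD2}, to study curves of negative degree. Here we use that a rational
curve of small degree must move. A complete family of such curves has room for
only one puncture, whereas a sphere mapping to $X$ needs at least three.

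\begin{theorem}[Degree of a rational curve]\label{rational}
For $n\geq 3$, every rational curve $C\subset\Xb$ has $K\cdot C\geq n-3$.
\end{theorem}

\begin{proof}
Suppose not. Fix an ample divisor, and among the rational curves with
$K\cdot C<n-3$ choose one of least degree with respect to it. Let $W$ be a
component of the space of rational curves on $\Xb$ which contains $C$. Then
$$\dim W\geq-K\cdot C+n-3\geq 1,$$
and there is a $\PP^1$--bundle over $W$ with a map to $\Xb$, which takes each
fiber birationally onto the corresponding curve \cite[II.1.2 and II.2]{Ko}.

We claim that $W$ is complete. Otherwise some curves in $W$ would converge to a
cycle $C_1+\dots+C_l$ with $l\geq 2$, where the $C_i$ are rational curves, not
necessarily distinct. Each $C_i$ has smaller degree than $C$, so
$K\cdot C_i\geq n-3\geq 0$. Then $K\cdot C=\sum K\cdot C_i\geq n-3$, a
contradiction.

Take the normalization $B$ of a complete curve in $W$. We obtain a
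$\PP^1$--bundle $S\to B$ and a map $g\colon S\to\Xb$ whose image is a surface. An
abelian variety contains no rational curves, so no fiber of $S$ maps into $D$.
Thus $g^{-1}(D)$ is empty or is a curve, each component of which dominates $B$.
After replacing $B$ by a finite branched cover, we may assume that all of these
components are sections.

Let $M=g^*(K+D)$. By fact (a), $M^2>0$, and $M\cdot Z=0$ for each component $Z$
of $g^{-1}(D)$. The surface $S$ has Picard number 2, so by the Hodge index
theorem the classes orthogonal to $M$ form a line on which the intersection form
is negative. If there were two components $Z\neq Z'$, their classes would be
positive multiples of each other, giving $Z\cdot Z'<0$. This is impossible for
distinct irreducible curves. So $g^{-1}(D)$ meets a fiber of $S$ in at most one
point, and $g$ restricts to a nonconstant holomorphic map $\CC\to X$. This map
lifts to the ball, contradicting Liouville's theorem.
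\end{proof}

\begin{theorem}[Ample canonical bundle]\label{ample}
If $n\geq 4$, then $K$ is ample.
\end{theorem}

\begin{proof}
By theorem \ref{rational}, $K$ is positive on every rational curve, so it is nef
by the cone theorem. Let $F$ be the face of the closed cone of curves on which
$K$ vanishes. By Kleiman's criterion we need to show that $F=0$.

By fact (d), $K\equiv A+E$ with $A$ an ample and $E$ an effective
$\mathbb{Q}$--divisor. For small rational $\epsilon>0$ the pair $(\Xb,\epsilon E)$
is Kawamata log terminal. The divisor
$K+\epsilon E\equiv(1+\epsilon)K-\epsilon A$ is negative on $F\setminus\{0\}$. If
$F\neq0$, it has an extremal ray, which is also an extremal ray of the whole cone.
By the cone theorem for the pair \cite[Theorem 3.7]{KM}, this ray is spanned by a
rational curve. That curve has $K\cdot C=0$, a contradiction.
\end{proof}

We now construct an example in each dimension $n\geq 3$ for which equality holds
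in theorem \ref{rational}. For $n=3$ its canonical bundle is not ample, so
theorem \ref{ample} is sharp too. The curve is a totally geodesic four-punctured
sphere. Such spheres occur in Hirzebruch's surface, and were studied in dimension
two by Di Cerbo and Stover \cite{DS}.

Let $G$ be the group of matrices in $U(n,1)$ with entries in $\ZZ[i]$, in the
coordinates of section 2. It is a lattice. Let $G(N)$ be the kernel of reduction
modulo $N$, where $N$ is a large multiple of 9. The group $SL_2(\ZZ)$ embeds in
$G$, acting on $(z,b)$ and fixing $\zeta$. Let $H\subset SL_2(\ZZ)$ be the
principal congruence subgroup of level 3, and let $\Gamma$ be the image in
$PU(n,1)$ of the finite index subgroup $H\cdot G(N)$ of $G$.

First we check that $\Gamma$ is of the required kind. Suppose that
$g\in H\cdot G(N)$ is not loxodromic, so that its eigenvalues have modulus one.
We have $g\equiv h \pmod N$ for some $h\in H$. Put $T=\tr g-(n-1)$, so that
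$|T|\leq 2n$ and $T$ is congruent modulo $N$ to the trace of $h$ in $SL_2(\ZZ)$.
Then the characteristic polynomial of $g$ is congruent modulo $N$ to
$$(x-1)^{n-1}(x^2-Tx+1).$$
The coefficients of both polynomials are bounded in terms of $n$, so the two are
equal if $N$ is large enough. It follows that $|T|\leq 2$. Writing $h=I+3A$, the
equation $\det h=1$ gives $\tr A=-3\det A$, so $T\equiv2\pmod 9$. Hence $T=2$ and
$g$ is unipotent. So $\Gamma$ is torsion-free and its parabolic elements are
unipotent. It is not cocompact, since $H$ contains parabolic elements.

The quotient $Y$ of the disk $\{\zeta=0\}\subset\BB$ by $H$ is a sphere with four
punctures. It maps to $X$. At each puncture, the coordinate $q$ of the
corresponding cusp of $X$ restricts to a positive power of a local coordinate on
$Y$. So the map extends to $f\colon\PP^1\to\Xb$, sending the punctures into $D$,
and $\deg f^*D\geq 4$. The form $(n+1)\omega$ is the curvature of the invariant
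metric on the canonical bundle of $X$. Near $D$, the generator
$dq/q\wedge d\zeta_1\wedge\dots\wedge d\zeta_{n-1}$ of $\OO(K+D)$ has squared norm
proportional to $y_v^{n+1}$, which grows only like a power of $\log(1/|q|)$. So
the punctures make no contribution to the degree of $f^*(K+D)$. On the disk,
$\omega$ is $1/4\pi$ times the hyperbolic area form, and $Y$ has area $4\pi$.
Therefore
$$\deg f^*K=(n+1)\int_Y\omega-\deg f^*D\leq(n+1)-4=n-3.$$
The image of $f$ is thus a rational curve $C$ with $K\cdot C\leq n-3$, and
equality holds by theorem \ref{rational}.

\section{Bounds on the number of cusps}

The number of cusps of $X$ was bounded in terms of its volume by Parker
\cite{Pa} and Hwang \cite{Hw}. The inequality $\delta\leq(2\pi)^nL^n$ of Bakker
and Tsimerman \cite{BT} gives at most $(2\pi)^nL^n/(n-1)!$ cusps. Theorem
\ref{volume} multiplies this bound by $2e(n+1)/2^n$, which is less than 1 for
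$n\geq 6$.

\begin{theorem}
For $n\geq 3$, the number of cusps of $X$ is less than
$2e\,\pi^n|\chi(X)|/(n-1)!$.
\end{theorem}

\begin{proof}
By \eqref{rr} with $k=1$, each $\delta_v$ is a positive multiple of $(n-1)!$. So
there are at most $\delta/(n-1)!$ cusps, and we apply theorem \ref{volume}.
\end{proof}

Lemma \ref{overlap} uses a polynomial of degree two, and its proof makes no use
of the dimension of $p^\perp$. Polynomials of higher degree ought to lower the
number 31 in theorem \ref{big}. We do not know the least dimension from which the
cotangent bundle is always big; by Hirzebruch's example it is at least 3. There is
also a gap in the corresponding estimate for curves. The divisor $L-tD$ is nef for
$0\leq t\leq 1/2\pi$ by \cite{BT}, and the example of section 6 shows that in each
dimension it can fail to be nef for every $t>1/4$. We expect that $1/4$ is the
correct constant, as it is in dimensions 2 and 3 \cite{DS,DD2}.

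\end{document}
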